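\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section} \numberwithin{prop}{section}
\title[Lefschetz fibrations without multisections of small genus]{Simply connected Lefschetz fibrations without multisections of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In every fiber genus at least six we construct Lefschetz fibrations over the sphere in which the complement of a fiber is simply connected, but which have no continuous section and acquire none under any base change by the sphere. In fact the ratio of genus to degree of all multisections can be made as large as one likes. The obstruction is nonabelian, but resembles the Abel--Jacobi argument of Donaldson, Smith and Usher.
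\end{abstract}
\maketitle

\section{Introduction}

Let $f\co X\to S^2$ be a Lefschetz fibration of a closed oriented $4$-manifold, with regular fiber $F$ of genus $g\geq 2$. Our convention is that the critical points are positive and lie in distinct fibers; $X$ is then symplectic \cite{GS}. The fibrations that come from Donaldson's pencils \cite{Don} have the exceptional spheres as sections, and for many years it was unknown whether every Lefschetz fibration has a section. Lee and Serv\'an \cite{LS} showed that there can be infinitely many homologically distinct ones, and Hillman and Pedrotti \cite{HP} analyzed continuous and smooth sections over the disc. The question was recently answered by Baykur and Hamada \cite{BH2}, who found, for $g=7$ and $g=9$, infinitely many fibrations with no smooth section. They also showed that multisections always exist.

Two weaker forms of the question have, as far as we know, remained open. The first asks whether a section exists when homotopy theory does not forbid one. If $X\setminus F$ is simply connected then so is $X$, and a meridian of $F$ can be capped off to give a sphere meeting $F$ exactly once. Thus $[F]$ is primitive and $f$ has a right inverse up to homotopy. Must it have an actual one? The second asks whether every $f$ acquires a section when it is pulled back by a suitable branched covering $S^2\to S^2$. We answer both in the negative, with the same examples. To state the result we use a deliberately generous notion of multisection.

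\begin{dfn} A \emph{multisection} of $f$ of degree $d$ and genus $h$ is a continuous map $u\co C\to X$ from a closed connected oriented surface of genus $h$ such that $f\circ u$ is an orientation-preserving branched covering of degree $d\geq 1$.
\end{dfn}

The map $u$ need not be smooth or generically injective, and it may pass through critical points of $f$.

\begin{thm}\label{main} For every $g\geq 6$ and every $L>0$ there is a genus-$g$ Lefschetz fibration $f\co X\to S^2$, all of whose fibers are irreducible, such that
\begin{itemize}
\item[(i)] $X\setminus F$ is simply connected, and
\item[(ii)] every multisection of degree $d$ has genus at least $Ld$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor} Let $f$ be as in Theorem \ref{main}, with $L>1$. Then neither $f$ nor its pullback by any branched covering $S^2\to S^2$ has a continuous section. If $j$ is any almost complex structure making $f$ pseudoholomorphic, then $X$ contains no nonconstant $j$-holomorphic sphere or torus.
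\end{cor}

Indeed, a section of such a pullback gives a multisection of genus zero. A $j$-holomorphic curve is either a multisection or lies in a fiber, and the fibers have geometric genus at least $g-1$. Untwisted fiber sums of copies of $f$ are among these pullbacks. So the assertion that the untwisted double of a Lefschetz fibration always has a section, recalled in Section 2 of \cite{BH1}, fails even for simply connected fibrations.

A related argument appears in the treatment of singular curves by Usher \cite{Usher}, which builds on work of Donaldson and Smith \cite{DS,Smith}. There a curve meeting each fiber $d$ times is regarded as a section of the relative Hilbert scheme $X_d(f)$, whose regular fiber is $\Sym^dF$. Branch points of the curve become intersections with the diagonal, and nodes become tangencies to it. Usher obtains a vanishing theorem for counts of nodal curves by composing these sections with the Abel--Jacobi map to the relative Picard scheme $P_d(f)$, where holomorphic sections can be excluded. The method is indifferent to the singularities of the curve and to multiple covers, because the contradiction is found only after mapping each fiber to a simpler space.

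Our argument for continuous maps shares this feature. The Picard scheme itself will not do: for our examples $P_1(f)$ has a section, and so does $X_d(f)$ for every $d\geq 2$ (Proposition \ref{abelian}). On a fiber the Abel--Jacobi map induces the abelianization of $\pi_1(F)$, and in Section \ref{obstr} we replace this by a nonabelian quotient which the monodromy respects. In our examples only twelve of the Dehn twists act nontrivially on the quotient. Their vanishing cycles normally generate it, which leads to (i). All the other twists serve to make the meridian of $F$ a large power of a central element, and an inequality of Milnor--Wood type \cite{Milnor,Wood} then gives (ii).

The main work is thus to produce such a meridian using only positive twists about curves that die in the quotient. We do this in Section \ref{pos}, after some preparation in Section \ref{review}. The argument applies to any finitely generated group. It also gives the following refinement of the theorem \cite{ABKP,Korkmaz} that every finitely presented group is the fundamental group of a Lefschetz fibration.

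\begin{thm}\label{meridian} Let $\Gamma$ be a finitely presented group with $r\geq 2$ generators, and let $z$ be a central element lying in $[\Gamma,\Gamma]$. For every $g\geq 2r+2$ there is a genus-$g$ Lefschetz fibration with irreducible fibers, and an isomorphism $\pi_1(X\setminus F)\cong\Gamma$ taking the meridian of $F$ to $z$.
\end{thm}

A sphere having intersection number $d$ with $F$ forces $z^d=1$. So the integer Heisenberg group gives, in each genus $g\geq 6$, a Lefschetz fibration that induces the zero map on $\pi_2$.

Theorem \ref{main} is proved in Section \ref{proof}. Two lemmas, one on braids and one on a particular group, are left to Section \ref{tech}.

We close with the limits of the result. The construction needs $g\geq 6$, and we do not know whether Theorem \ref{main} holds for $2\leq g\leq 5$. Nor do we claim that the examples are holomorphic.

\section{A nonabelian obstruction}\label{obstr}

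Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ with base point $p$, and write $\pi=\pi_1(\Sigma,p)$. The group $\Mod(\Sigma,p)$ acts faithfully on $\pi$. The kernel of $\Mod(\Sigma,p)\to\Mod(\Sigma)$ consists of the point-pushing maps, which act as the inner automorphisms $\iota_\gamma(x)=\gamma x\gamma^{-1}$; see \cite{FM}. We write $t_c$ for the positive Dehn twist about a simple closed curve $c\subset\Sigma\setminus\{p\}$. A relation
\begin{equation}\label{rel} t_{c_1}\cdots t_{c_n}=\iota_\gamma \end{equation}
in which the $c_i$ are nonseparating therefore determines a Lefschetz fibration $f\co X\to S^2$ with irreducible fibers \cite{GS}. (In \cite{BH1} the homology class of $\gamma$ is used to compute the divisibility of the fiber.) We take $F=f^{-1}(\infty)$. The point $p$ gives a smooth section $\sigma$ over $S^2\setminus\{\infty\}$.

Let $X^\circ$ be the complement of $F$ and of the singular fibers. Lifting by $\sigma$ suitably ordered and oriented loops around the critical values, we obtain
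\begin{equation}\label{semi} \pi_1(X^\circ)=\pi\rtimes\langle\tau_1,\ldots,\tau_n\rangle,\qquad \tau_ix\tau_i^{-1}=t_{c_i}(x), \end{equation}
where the second factor is free and $\tau_1\cdots\tau_n$ lies over a circle around $\infty$. Near $\infty$ the fibration is a product, so a meridian $\mu$ of $F$ lying over this circle commutes with $\pi$. Since $\pi$ has trivial center, (\ref{rel}) gives
\begin{equation}\label{mu} \mu=\gamma^{-1}\tau_1\cdots\tau_n. \end{equation}
Restoring the singular fibers kills the $\tau_i$, and $\pi_1(X\setminus F)$ is the quotient of $\pi$ by the normal closure of the $c_i$. In this group the meridian is the central element $\gamma^{-1}$. In particular $\gamma$ is trivial in $\pi_1(X)$.

We first record that the symmetric products and the Picard scheme cannot detect our examples.

\begin{prop}\label{abelian} If the $c_i$ span $H_1(\Sigma;\mathbb{Z})$, then $P_1(f)$ has a continuous section, and so does $X_d(f)$ for each $d\geq 2$. \end{prop}

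\begin{proof} Let $D\subset S^2\setminus\{\infty\}$ be a disc containing the critical values, and let $x_1,\ldots,x_n\in\pi$. Altering $\sigma$ along arcs that lead to the critical values gives a section $\sigma'$ over $D$ with boundary loop $\prod x_i\tau_ix_i^{-1}$. This loop is $y\mu$ for an element $y\in\pi$ with homology class
\[ [y]=[\gamma]+\sum_i t_{c_1}\cdots t_{c_{i-1}}(1-t_{c_i})[x_i]. \]
Here $(1-t_{c_i})[x_i]$ is an arbitrary multiple of $[c_i]$, and the classes $t_{c_1}\cdots t_{c_{i-1}}[c_i]$ have the same span as the $[c_i]$. So we may arrange that $[y]=0$. Both $\Sym^d\Sigma$ ($d\geq 2$) and the Picard torus have fundamental group $H_1(\Sigma;\mathbb{Z})$. Hence the section $d\sigma'$ of $X_d(f)$ and the Abel--Jacobi image of $\sigma'$ extend over $S^2\setminus D$. \end{proof}

Recall that a homogeneous quasimorphism on a group $\Gamma$ is a function $\phi\co\Gamma\to\mathbb{R}$ with $\phi(x^k)=k\phi(x)$ whose defect $\Delta=\sup|\phi(xy)-\phi(x)-\phi(y)|$ is finite. It vanishes on elements of finite order, and $|\phi|\leq\Delta$ on commutators \cite{Bavard}.

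\begin{prop}\label{bound} Let $f$ be given by (\ref{rel}). Suppose that $\rho\co\pi\to\Gamma$ is a homomorphism and that $s_1,\ldots,s_n\in\Gamma$ are elements of finite order, at most $m$ of them nontrivial, with
\[ \rho(t_{c_i}(x))=s_i\rho(x)s_i^{-1}\qquad(x\in\pi). \]
Suppose also that $\zeta=\rho(\gamma)^{-1}s_1\cdots s_n$ is central in $\Gamma$. If $f$ has a multisection of degree $d$ and genus $h$, then
\[ d\,|\phi(\zeta)|\leq(2h+md)\Delta \]
for every homogeneous quasimorphism $\phi$ on $\Gamma$ of defect $\Delta$. \end{prop}

\begin{proof} By (\ref{semi}), $\rho$ extends to a homomorphism $R\co\pi_1(X^\circ)\to\Gamma$ with $R(\tau_i)=s_i$. By (\ref{mu}), $R(\mu)=\zeta$. Let $u\co C\to X$ be the multisection. Only finitely many points $y\in C$ are mapped outside $X^\circ$, and we examine the image under $R\circ u_*$ of a small loop around each.

Suppose that $u(y)$ lies in the $i$th singular fiber. By continuity the loop is mapped into a small ball about $u(y)$. The complement of the fiber in that ball has abelian fundamental group, generated by the meridians of the one or two local branches. The smooth part of the fiber is connected, so each of these meridians is conjugate in $\pi_1(X^\circ)$ to $\tau_i^{\pm1}$. The loop is therefore sent into a group generated by at most two commuting conjugates of $s_i$. Its image has finite order, and is trivial if $s_i=1$. Each fiber accounts for at most $d$ points of $C$, so at most $md$ of these images are nontrivial.

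Suppose instead that $u(y)\in F$, and that $f\circ u$ has local degree $e$ at $y$. Then the loop is sent to $\zeta^{\pm e}$. The sign is independent of $y$ because $f\circ u$ preserves orientation, and the numbers $e$ sum to $d$.

As $\zeta$ is central, the defining relation in the fundamental group of the punctured surface expresses $\zeta^d$ as a product of $h$ commutators and at most $md$ elements of finite order. Hence $|\phi(\zeta^d)|\leq h\Delta+(h+md)\Delta$. \end{proof}

The point of the inequality is that it involves $m$ and not the total number $n$ of singular fibers.

\section{A review of surfaces over a group}\label{review}

The moves in this section are familiar from the stable classification of group actions on surfaces \cite{Livingston,DT}.

Fix a group $\Gamma$. A \emph{$\Gamma$-surface} is a closed connected oriented surface $\Sigma$ with a base point $p$ and a homomorphism $\rho\co\pi_1(\Sigma,p)\to\Gamma$. We write $\Sigma\cong\Sigma'$ if some diffeomorphism preserving orientations and base points carries one homomorphism to the other. A closed curve or connected subsurface is \emph{null} if $\rho$ is trivial on its fundamental group.

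The connected sum of two $\Gamma$-surfaces is formed at the base points. It has its base point on the neck, and its homomorphism is defined by collapsing the neck to get a wedge. This operation respects $\cong$, and is associative and commutative up to $\cong$.

For $x\in\Gamma$ let $N(x)$ be the torus whose standard curves $\alpha,\beta$ satisfy $\rho(\alpha)=x$ and $\rho(\beta)=1$. We call $x$ its \emph{label}. Thus $\Sigma\#N(x)$ is obtained from $\Sigma$ by deleting two small discs, the \emph{feet}, and joining their boundaries by a tube. The curve $\beta$ encircles the tube and $\alpha$ runs along it. Carrying one foot around a loop $v$ in $\Sigma$ gives a diffeomorphism of $\Sigma\#N(x)$, called a \emph{slide}. Modulo the normal closure of $\beta$, it fixes the loops in $\Sigma$ and multiplies $\alpha$ by $v^{\pm1}$, on the left or on the right according to the foot. Hence
\begin{equation}\label{slide} \Sigma\#N(x)\cong\Sigma\#N(yx)\cong\Sigma\#N(xy)\quad\text{for all }y\in\rho(\pi_1\Sigma). \end{equation}

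Now fix generators $x_1,\ldots,x_r$ of $\Gamma$, where $r\geq 2$. For $g\geq r$ the \emph{standard} $\Gamma$-surface of genus $g$ is
\[ S_g=N(x_1)\#\cdots\#N(x_r)\#N(1)^{\#(g-r)}. \]

\begin{lemma}\label{simple} If $g>r$, the kernel of $\rho\co\pi_1(S_g)\to\Gamma$ is normally generated by nonseparating simple closed curves, each of which lies either in a single summand or in the sum of the first $r+1$ summands. \end{lemma}

\begin{proof} Let $\alpha_i,\beta_i$ be the standard curves of the $i$th summand. Killing the $\beta_i$ leaves the free group on the $\alpha_i$. The kernel is therefore normally generated by the $\beta_i$, the $\alpha_i$ with $i>r$, and the elements $\alpha_{r+1}v$, where $v$ is a word in $\alpha_1,\ldots,\alpha_r$ with $\rho(v)=1$. Modulo the $\beta_i$, the element $\alpha_{r+1}v$ is the image of the simple curve $\alpha_{r+1}$ under a slide supported in the first $r+1$ summands. \end{proof}

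\section{Positive factorizations of point-pushing maps}\label{pos}

Throughout this section $g\geq 2r+2$; note that this implies $g\geq r+4$.

Given a $\Gamma$-surface $\Sigma$ of genus $g$, let $\mathcal{M}\subset\Mod(\Sigma,p)$ be the group of those $\psi$ with $\rho\circ\psi=\rho$. It contains $t_c$ for each null simple closed curve $c$, since $t_c$ acts trivially modulo the normal closure of $c$.

\begin{dfn} Let $\mathcal{P}\subset\mathcal{M}$ be the monoid generated by the positive twists about nonseparating null curves and by the $\iota_\kappa$ with $\kappa\in\ker\rho$. Let $\mathcal{U}=\mathcal{P}\cap\mathcal{P}^{-1}$. \end{dfn}

Conjugation by $\mathcal{M}$ preserves $\mathcal{P}$, so $\mathcal{U}$ is a normal subgroup of $\mathcal{M}$. Using one positive relation to dispose of negative twists is a standard device (see for instance \cite{ABKP,Auroux}), and $\mathcal{U}$ records where it applies. The positive relation that we need comes from a line in a fiber of an Abel--Jacobi map, with singular fibers arising where the line meets the diagonal. The resulting fibrations are well-known double covers of ruled surfaces.

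\begin{lemma}\label{units} Suppose that $\Sigma=\Sigma'\#N(1)\#N(1)$, where $\Sigma'\#N(1)\cong S_{g-1}$. Let $H\subset\Sigma\setminus\{p\}$ be the null subsurface of genus two formed by the last two summands. Then $t_c\in\mathcal{U}$ for every null simple closed curve $c$, separating or not, which is contained in $H$ or disjoint from $H$. \end{lemma}

\begin{proof} We first find one such twist. Put $k=g-2r+1\geq 3$. By the Riemann existence theorem there are a Riemann surface $B$ of genus $r$ and a map $\nu\co B\to\mathbb{C}P^1$ of degree $2k$ whose critical points are simple and have distinct images. The fibers of $\nu$ form the line in $\Sym^{2k}B$ mentioned above. Choose $\lambda\co\mathbb{C}P^1\to\mathbb{C}P^1$ of degree two whose critical values are regular values of $\nu$. The curve $\{\nu(x)=\lambda(t)\}$ in $B\times\mathbb{C}P^1$ is smooth. Its line bundle $\nu^*\mathcal{O}(1)\boxtimes\mathcal{O}(2)$ is a square, so there is a double cover $Y$ branched along it. The projection $Y\to\mathbb{C}P^1$ is a Lefschetz fibration with at least one critical point. Its fiber $\Phi$ is a double cover of $B$ with $2k$ branch points, and so has genus $g$. Each vanishing cycle is the preimage of an arc joining two branch points, and is nonseparating because there are further branch points.

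Identify $B$ with $S_r$, and make $\Phi$ a $\Gamma$-surface by means of $\Phi\to B$. Then $\rho$ extends over $\pi_1(Y)$. In the relation $t_{c_1}\cdots t_{c_n}=\iota_\kappa$ belonging to $Y$, the $c_i$ and $\kappa$ are trivial in $\pi_1(Y)$, so they are null. Thus $t_{c_1}^{-1}=t_{c_2}\cdots t_{c_n}\iota_\kappa^{-1}$ lies in $\mathcal{P}$, and $t_{c_1}\in\mathcal{U}$.

To identify $\Phi$, choose a disc $D\subset B$ containing the branch points and the arc below $c_1$. Over $B\setminus D$ the cover is described by a class in $H^1(B;\mathbb{Z}/2)$. Replacing $D$ by its image under a push of a third branch point around a loop missing the arc changes this class by the Poincar\'e dual of the loop. We may therefore assume that the class is zero. Then $\Phi$ consists of two copies of $B\setminus D$ together with the preimage of $D$. The latter is a null surface of genus $k-1=g-2r$ in which $c_1$ is nonseparating. By (\ref{slide}),
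\[ \Phi\cong S_r\#S_r\#N(1)^{\#(g-2r)}\cong S_{g-1}\#N(1), \]
with $c_1$ in the last summand. By hypothesis $\Sigma$ has the same description. So some nonseparating curve $c_0$ in $H$ has $t_{c_0}\in\mathcal{U}$.

Now let $c$ be as in the statement. If $c\subset H$, put $W=H$. Otherwise let $W$ be a regular neighborhood of the union of $H$, $c$ and an arc joining them which misses $p$. In both cases $W$ is a null subsurface of genus two. Its mapping class group relative to the boundary is generated by twists about nonseparating curves \cite[Chapter 4]{FM}, and hence maps into $\mathcal{M}$. Within that group all of these twists are conjugate to $t_{c_0}$. Since $\mathcal{U}$ is normal in $\mathcal{M}$, the whole group maps into $\mathcal{U}$, and in particular $t_c\in\mathcal{U}$. \end{proof}

\begin{lemma}\label{word} Let $\Sigma\cong S_g$, let $\psi\in\mathcal{P}$, and let $K\subset\ker\rho$ be finite. Then $\psi=t_{c_1}\cdots t_{c_n}\iota_\kappa$, where $\kappa\in\ker\rho$ and the $c_i$ are nonseparating null curves whose normal closure contains $K$. \end{lemma}

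\begin{proof} Finitely many of the curves in Lemma \ref{simple} have normal closure containing $K$. For each such curve $c$, Lemma \ref{units} gives $t_c^{-1}\in\mathcal{P}$. Append $t_c\cdot t_c^{-1}$ to a word for $\psi$, with $t_c^{-1}$ written out in the generators of $\mathcal{P}$. Then move all inner automorphisms to the right, using $\iota_\kappa t=t\,\iota_{t^{-1}(\kappa)}$. \end{proof}

We come to the main step.

\begin{prop}\label{push} Let $\Sigma\cong S_g$, and let $z\in[\Gamma,\Gamma]$ be central in $\Gamma$. Then $\iota_\gamma\in\mathcal{U}$ for every $\gamma\in\pi$ with $\rho(\gamma)=z$. \end{prop}

\begin{proof} Since $\iota_\kappa\in\mathcal{U}$ for $\kappa\in\ker\rho$, it suffices to treat one $\gamma$. By (\ref{slide}) we may assume that
\[ \Sigma=N(z)\#N_1\#\cdots\#N_{g-1}, \]
where the labels of the $N_i$ are $x_1,\ldots,x_r$, the product $x_1\cdots x_r$, and $g-r-2$ copies of $1$. These labels are chosen so that, again by (\ref{slide}), the sum of any $g-2$ of the $N_i$ is equivalent to $S_{g-2}$.

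On the torus $N(z)$ draw $g$ disjoint copies $\gamma_0,\ldots,\gamma_{g-1}$ of the curve $\alpha$, in cyclic order. Place $N_i$ in the annulus between $\gamma_{i-1}$ and $\gamma_i$. Place $p$ in the remaining annulus, and let $\gamma$ be the core of that annulus through $p$. Then $\rho(\gamma)=z$, and the usual formula for a point-pushing map gives
\[ \iota_\gamma^{\pm1}=t_{\gamma_0}t_{\gamma_{g-1}}^{-1}=\eta_1\cdots\eta_{g-1},\qquad \eta_i=t_{\gamma_{i-1}}t_{\gamma_i}^{-1}. \]
The map $\eta_i$ carries the two feet of $N_i$ together once around their annulus. We show that it lies in $\mathcal{U}$.

Fix $i$. In the complement of this annulus, gather the other summands $N_j$ and the point $p$ into a single disc. These summands add up to $S_{g-2}=S_{g-4}\#N(1)\#N(1)$, where we use $g-4\geq r$. Let $H$ be formed by the last two summands, with $p$ lying in a collar just outside $\partial H$. Thus
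\[ \Sigma=S\#N_i\#N(1)\#N(1),\qquad S=N(z)\#S_{g-4}\cong S_{g-3}. \]
Since $S\#N_i\#N(1)\cong S_{g-1}$, Lemma \ref{units} shows that $\mathcal{U}$ contains the twist about every null curve disjoint from $H$. Moreover $g-3>r$, and $\eta_i$ moves both feet of $N_i$ around loops in $S$ which avoid $H$ and $p$ and represent the same element $z^{\pm1}$. These are the hypotheses of Lemma \ref{tube}, which gives $\eta_i\in\mathcal{U}$. \end{proof}

\begin{proof}[Proof of Theorem \ref{meridian}] Take $\Sigma=S_g$, and choose $\gamma'$ with $\rho(\gamma')=z^{-1}$. Since $\Gamma$ is finitely presented, $\ker\rho$ is the normal closure of a finite set $K$. By Proposition \ref{push} and Lemma \ref{word} there is a relation $t_{c_1}\cdots t_{c_n}=\iota_{\gamma'\kappa^{-1}}$ in which $\kappa\in\ker\rho$ and the $c_i$ are nonseparating and normally generate $\ker\rho$. By (\ref{mu}) and the remarks after it, the associated fibration has $\pi_1(X\setminus F)=\Gamma$ and meridian $z$. \end{proof}

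\section{Proof of Theorem \ref{main}}\label{proof}

Regard $\mathbb{R}^{14}=\mathbb{C}^7$ as a sum of seven symplectic planes. Let $\Lambda$ be the preimage of $\Sp(14,\mathbb{Z})$ in the universal cover of $\Sp(14,\mathbb{R})$, and let $z$ generate the central infinite cyclic kernel of the covering. The Maslov quasimorphism \cite{BG} restricts to a homogeneous quasimorphism $\phi$ on $\Lambda$ which is nonzero on $z$. We normalize it so that $\phi(z)=1$, and call its defect $\Delta$.

Sending a permutation to its sign times its permutation matrix embeds the symmetric group $\mathfrak{S}_7$ in $\Sp(14,\mathbb{Z})\cap SU(7)$. Since $SU(7)$ is simply connected, this lifts to an embedding $\mathfrak{S}_7\subset\Lambda$. Let $\mathfrak{S}_3$ be the subgroup permuting $\{1,2,3\}$, and put
\[ a=(14)(23),\qquad b=(24)(13),\qquad w\co i\mapsto i+3\pmod 7. \]
Then $V=\langle a,b\rangle$ is the Klein four-group on $\{1,2,3,4\}$. Its conjugate $V'=wVw^{-1}$ is the Klein four-group on $\{4,5,6,7\}$, and so commutes with $\mathfrak{S}_3$. The following is proved in Section \ref{group}.

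\begin{lemma}\label{lambda} The group $\Lambda$ is perfect, is generated by two elements, and is the normal closure of $V$. The subgroups $\langle a,w\rangle$ and $\langle V,V'\rangle$ both equal the alternating group $\mathfrak{A}_7$. There is an element $q\in\Lambda$ commuting with $\mathfrak{S}_3$ such that $\Lambda=\langle\mathfrak{A}_7,q\rangle$. \end{lemma}

We apply Sections \ref{review} and \ref{pos} with $\Gamma=\Lambda$, $r=2$ and $g\geq 6$. Let $T$ be the torus whose standard curves $\alpha,\beta$ are sent to $a,b$, and let $\bar T$ be its mirror image. Let $T'$ be $\bar T$ with its homomorphism conjugated by $w$, so that its image is $V'$. Our fiber will be
\[ \Sigma=T\#T'\#N(q)\#N(1)^{\#(g-3)}. \]

\begin{lemma}\label{std} The sum of all but the last summand of $\Sigma$ is equivalent to $S_{g-1}$. In particular $\Sigma\cong S_g$. \end{lemma}

\begin{proof} Join $T$ to $\bar T$ by two tubes. Make the result a $\Lambda$-surface by regarding the first tube as the neck of $T\#\bar T$ and giving the second the label $w$. Now $T\#\bar T$ bounds the product of a one-holed torus with an interval. This is a handlebody over which $\rho$ extends, sending free generators to $a$ and $b$. So our surface is $N(a)\#N(b)\#N(w)$.

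If instead we regard the second tube as the neck, the same surface becomes $T\#T'\#N(w^{-1})$. Since $w\in\langle V,V'\rangle$, (\ref{slide}) gives
\[ T\#T'\#N(1)\cong N(a)\#N(b)\#N(w). \]
As $b\in\langle a,w\rangle$, the surface in the statement is therefore equivalent to
\[ N(a)\#N(w)\#N(q)\#N(1)^{\#(g-4)}. \]
The first three labels generate $\Lambda$, and $g-4\geq 2$. By (\ref{slide}) we may change two of the trivial labels to the generators $x_1,x_2$, and then change $a$, $w$ and $q$ to $1$. \end{proof}

Put the base point on the neck joining $T$ to the rest of $\Sigma$. Let $\delta$ be a curve parallel to this neck on the side of $T$, so that $(t_\alpha t_\beta)^6=t_\delta$ in $\Mod(\Sigma,p)$. The curve $\delta$ is null and misses the last two summands. Hence $t_\delta\in\mathcal{U}$ by Lemmas \ref{std} and \ref{units}.

Choose an integer $\ell>(2L+12)\Delta$ and an element $\gamma'\in\pi$ with $\rho(\gamma')=z^\ell$. Since $\Lambda$ is perfect, Proposition \ref{push} gives $\iota_{\gamma'}\in\mathcal{U}$. Since $V$ normally generates $\Lambda$, the group $\pi$ is normally generated by $\alpha$, $\beta$ and $\ker\rho$. As $\pi$ is finitely generated, a finite subset $K\subset\ker\rho$ suffices here. Applying Lemma \ref{word} to $t_\delta^{-1}\iota_{\gamma'}$ and $K$, we obtain a relation
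\begin{equation}\label{final} (t_\alpha t_\beta)^6\,t_{c_{13}}\cdots t_{c_n}=\iota_\gamma,\qquad\rho(\gamma)=z^\ell. \end{equation}
In it $c_{13},\ldots,c_n$ are nonseparating null curves which, together with $\alpha$ and $\beta$, normally generate $\pi$. Let $f\co X\to S^2$ be the associated Lefschetz fibration. Its fibers are irreducible and $X\setminus F$ is simply connected. This proves (i).

For (ii) we verify the hypotheses of Proposition \ref{bound}. Assign the transposition $(23)$ to each of the six factors $t_\alpha$, the transposition $(13)$ to each of the six factors $t_\beta$, and $1$ to all the other factors of (\ref{final}). The required identity $\rho(t_{c_i}(x))=s_i\rho(x)s_i^{-1}$ holds for $i>12$ because $c_i$ is null. For $i\leq 12$ it suffices to check it on loops on either side of the neck.

On the side of $T$, the homomorphism $\rho$ factors through $H_1(T;\mathbb{Z}/2)\cong V$. There $t_\alpha$ fixes $a$ and sends $b$ to $ab$, as does conjugation by $(23)$. Likewise $t_\beta$ fixes $b$ and sends $a$ to $ab$, as does conjugation by $(13)$. On the other side, both twists act trivially and $\rho$ takes values in $\langle V',q\rangle$, which commutes with $\mathfrak{S}_3$.

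Finally $(23)(13)$ has order three, so $\zeta=z^{-\ell}$, which is central. By Proposition \ref{bound} with $m=12$, a multisection of degree $d$ and genus $h$ satisfies
\[ (2L+12)\Delta d<\ell d\leq(2h+12d)\Delta. \]
Thus $h\geq Ld$, and the theorem is proved. \qed

\section{Two technical matters}\label{tech}

\subsection{Moving the feet of a tube}

The following lemma was used in the proof of Proposition \ref{push}. Its proof relies only on Section \ref{review} and on the normality of $\mathcal{U}$ in $\mathcal{M}$.

\begin{lemma}\label{tube} Let $S^\circ$ be the complement of an open disc in a standard $\Gamma$-surface $S_k$, where $k>r$. Form a $\Gamma$-surface $\Sigma$ by attaching a tube with any label at two feet in $S^\circ$, and gluing to $\partial S^\circ$ a null surface $H^+$ containing the base point. Suppose that $t_c\in\mathcal{U}$ for every null simple closed curve $c$ disjoint from $H^+$. Let $z\in[\Gamma,\Gamma]$ be central in $\Gamma$, and let $\eta$ be a mapping class obtained by moving the two feet around loops in $S^\circ$ which both represent $z$. Then $\eta\in\mathcal{U}$. \end{lemma}

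\begin{proof} Let $\mathcal{B}$ be the framed pure braid group of the two feet in $S^\circ$. Isotopy extension gives a map $\mathcal{B}\to\Mod(\Sigma,p)$, which is a homomorphism with the appropriate order of composition. The group $\pi_1(S^\circ)$ maps onto $\Gamma$. We can therefore choose paths from the base point to the two feet which, together with the tube, form a null loop. Using these paths, the two strands define a surjection
\[ \rho_2\co\mathcal{B}\to\pi_1(S^\circ)\times\pi_1(S^\circ)\to\Gamma\times\Gamma. \]
A braid does not change the value of $\rho$ on loops that avoid the tube. It changes the value on the loop through the tube from $1$ to the quotient of the two components of $\rho_2$. So the preimage $\mathcal{B}_0$ of the diagonal subgroup of $\Gamma\times\Gamma$ maps into $\mathcal{M}$.

We claim that $\ker\rho_2$ maps into $\mathcal{U}$. The configuration space of two points is the complement of the diagonal in $S^\circ\times S^\circ$. Hence the kernel of $\mathcal{B}\to\pi_1(S^\circ)\times\pi_1(S^\circ)$ is normally generated by the rotations of the feet and by the motion of one foot around the other. By Lemma \ref{simple}, the kernel of $\pi_1(S^\circ)\to\Gamma$ is normally generated by simple closed curves, among them one parallel to $\partial S^\circ$. So $\ker\rho_2$ is normally generated by rotations of the feet and by motions of a single foot around a simple null loop.

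Each of these generators gives a product of twists and inverse twists about curves that avoid the feet and are null in $S^\circ$. Conjugation by a braid moves such curves by an isotopy of $S^\circ$, so the same holds for all conjugates of the generators. The curves in question are null in $\Sigma$ and disjoint from $H^+$. This proves the claim.

We thus obtain a homomorphism
\[ \theta\co\Gamma\cong\mathcal{B}_0/\ker\rho_2\longrightarrow\mathcal{M}/\mathcal{U}. \]
Since $z$ is central, the braid defining $\eta$ has $\rho_2=(z,z)$ whatever paths were chosen. So $\eta$ represents $\theta(z)$. As $z\in[\Gamma,\Gamma]$, it remains to show that the image of $\theta$ is abelian.

Draw the feet back along the chosen paths, so that the tube becomes a summand $N$ with label $1$. Write $S_k=S_{k-1}\#N'$, where $N'$ also has label $1$. We may take $N$ and $N'$ to be attached at two small discs inside a larger disc $E\subset S_{k-1}$ which is disjoint from the disc where $H^+$ is attached. Let $\omega$ be a half twist in $E$ exchanging $N$ and $N'$. It is supported in the null subsurface $E\#N\#N'$, so it is a product of twists and inverse twists about null curves disjoint from $H^+$. Thus $\omega\in\mathcal{U}$.

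Let $i\neq j$. The generators $x_i$ and $x_j$ are carried by different summands of $S_{k-1}$. So there are disjoint simple loops representing them, the first through the attaching disc of $N$ and the second through that of $N'$, each meeting $E$ in a single arc. Let $\psi$ carry $N$ around the first loop, and let $\psi'$ carry $N'$ around the second. These maps have disjoint supports and therefore commute. The map $\psi$ represents $\theta(x_i)$. The map $\omega^{-1}\psi'\omega$ carries $N$ around a loop representing $x_j$, so it represents $\theta(x_j)$. Because $\omega\in\mathcal{U}$, so does $\psi'$. Hence $\theta(x_i)$ and $\theta(x_j)$ commute. \end{proof}

\subsection{Generators for the group $\Lambda$}\label{group}

\begin{proof}[Proof of Lemma \ref{lambda}] The perfectness of $\Lambda$ is classical, and we recall the argument. Let $e_i,f_i$ be the standard basis of the $i$th plane. For a primitive vector $v\in\mathbb{Z}^{14}$, let $\tilde T_v\in\Lambda$ be the lift of the transvection along $v$ that lies on the corresponding one-parameter subgroup. These elements are all conjugate in $\Lambda$. The transvections generate $\Sp(14,\mathbb{Z})$, and $(\tilde T_{e_1}\tilde T_{f_1})^6=z^{\pm1}$ is one full turn of the first plane. So the $\tilde T_v$ generate $\Lambda$. The relation
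\[ \tilde T_{e_1}\tilde T_{e_2}\tilde T_{e_3}\tilde T_{e_1+e_2+e_3}=\tilde T_{e_1+e_2}\tilde T_{e_1+e_3}\tilde T_{e_2+e_3} \]
holds because the logarithms of these elements commute and satisfy the corresponding linear relation. It has four factors on one side and three on the other, so the abelianization of $\Lambda$ is trivial.

A subgroup of $\Lambda$ that maps onto $\Sp(14,\mathbb{Z})$ contains $[\Lambda,\Lambda]$, and is therefore all of $\Lambda$. The group $\Sp(14,\mathbb{Z})$ is a quotient of the mapping class group of genus seven, which is generated by two elements \cite{Wajnryb}. Hence so is $\Lambda$.

The supports of $a$ and $waw^{-1}$ have exactly one point in common, so their commutator is a $3$-cycle. Both $\langle a,w\rangle$ and $\langle V,V'\rangle$ contain this $3$-cycle and consist of even permutations. Both are transitive on seven letters, hence primitive. By Jordan's theorem both equal $\mathfrak{A}_7$.

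Next we construct $q$. Choose generators $A$ and $A'$ of $\SL(2,\mathbb{Z})$ of orders $3$ and $4$. Identify the lattice in the sum of the sixth and seventh planes with the homology of a genus-two surface, and let $T_1,\ldots,T_5$ be the transvections along a standard chain of five curves. We arrange that $T_1,T_2$ generate the $\SL(2,\mathbb{Z})$ of the sixth plane and $T_4,T_5$ that of the seventh. The five together generate $\Sp(4,\mathbb{Z})$. By the chain and braid relations, $A''=(T_1T_2T_3T_4)^2$ satisfies
\[ (A'')^5=1,\qquad A''T_1(A'')^{-1}=T_3. \]
Let $\bar q$ act trivially on the first three planes, by $A$ on the fourth, by $A'$ on the fifth, and by $A''$ on the last two.

Since $3$, $4$ and $5$ are pairwise coprime, each of these three blocks, extended by the identity, is a power of $\bar q$. The group $\mathfrak{A}_7$ permutes the planes doubly transitively. So the group generated by $\mathfrak{A}_7$ and $\bar q$ contains the $\SL(2,\mathbb{Z})$ of each plane, and then the $\Sp(4,\mathbb{Z})$ of each pair of planes. It thus contains all elementary symplectic matrices, and equals $\Sp(14,\mathbb{Z})$. It follows that $\langle\mathfrak{A}_7,q\rangle=\Lambda$ for any lift $q$ of $\bar q$.

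The element $\bar q$ can be joined to the identity by a path in the $\Sp(8,\mathbb{R})$ of the last four planes, and this path commutes with the image of $\mathfrak{S}_3$. Let $q$ be the endpoint of the lifted path. Along that lift, the commutator with a given element of $\mathfrak{S}_3$ varies continuously in the discrete group $\langle z\rangle$. It is therefore trivial, and $q$ commutes with $\mathfrak{S}_3$.

Finally, the normal closure of $V$ contains the simple group $\mathfrak{A}_7$. The quotient of $\Lambda$ by this normal closure is generated by the image of $q$ and is perfect, so it is trivial. \end{proof}

\end{document}
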